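\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\ep{\epsilon}
\def\Ham{{\rm Ham}}
\def\osc{{\rm osc}\,}
\def\supp{{\rm supp}\,}

\begin{document}
\title{Symplectic structure perturbations and discontinuity of Hofer's metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper asks whether Hofer's metric depends continuously on the symplectic structure, and shows that it does not. Call a symplectic structure resonant if its area class and its first Chern class both vanish on a non-zero spherical homology class. On any closed manifold of dimension at least six, we prove that Hofer's norm and the displacement energy are discontinuous at \emph{every} resonant symplectic structure. In particular, on a simply connected manifold of such dimension with $b_2\geq 3$, Hofer's norm is discontinuous at every rational symplectic structure, while it is continuous at a generic one. Near a Lagrangian sphere in a four-manifold the jumps are unbounded on the universal cover of the Hamiltonian group: a fixed Hamiltonian of arbitrarily large norm has arbitrarily small norm after an arbitrarily small perturbation. The proofs rest on a decomposition of a disc bundle in the magnetic cotangent bundle of $S^2$ into two Poisson commuting pieces, each contained in a symplectic ball whose size does not depend on the magnetic field.
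\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold. A symplectic structure $\omega$ and a function $H\in C^\infty([0,1]\times M)$ determine a Hamiltonian flow $\phi^t_{H,\omega}$. Hofer's norm \cite{Hof90,LM95} of its time-one map is
\[
h(H;\omega):=\inf\left\{\int_0^1 \osc F_t\,dt \;\Big|\; \phi^1_{F,\omega}=\phi^1_{H,\omega}\right\},\qquad \osc=\max_M-\min_M .
\]
Restricting the infimum to flows homotopic to $\{\phi^t_{H,\omega}\}$ with fixed endpoints gives the pseudo-norm $\tilde h(H;\omega)\geq h(H;\omega)$ on the universal cover $\widetilde{\Ham}(M,\omega)$. The displacement energy $e^\omega(U)$ of a subset $U$ is the infimum of $h(F;\omega)$ over all $F$ such that $\phi^1_{F,\omega}(U)\cap U=\emptyset$.

The number $h(H;\omega)$ is $1$-Lipschitz in $H$. By Moser's trick, it is also continuous in $\omega$ as long as the class $[\omega]$ is fixed. The question is what happens when this class moves. Zhang \cite{Zha19} studied the same question for the Floer-theoretic lower bounds of Hofer's norm. He proved that spectral invariants and boundary depth are continuous on aspherical manifolds, and that spectral invariants are upper semicontinuous in general. Their lower semicontinuity is left open there. More recently, Sun \cite{Sun26} proved an invariance theorem for symplectic cohomology with support under aspherical perturbations, and raised the question of how Hofer geometry changes with $\omega$.

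This paper shows that Hofer's norm itself is discontinuous, under a purely cohomological condition. Throughout, $\mathcal S(M)$ denotes the space of symplectic structures on $M$ with the $C^\infty$-topology.

\subsection{Discontinuity at resonant symplectic structures}

\begin{dfn}
A class $A\in\pi_2(M)$ is a \emph{resonance} of $\omega$ if it is non-zero in $H_2(M;\R)$ and $\omega(A)=c_1(A)=0$. We call $\omega$ \emph{resonant} if it has a resonance.
\end{dfn}

If $A$ is a resonance of $\omega$, then there are perturbations $\omega'$ arbitrarily close to $\omega$ with $\omega'(A)\neq0$. Here is the main result.

\begin{theorem}\label{main}
Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n\geq6$, and let $A$ be a resonance of $\omega$. Then there is a $\delta>0$ with the following property. For every $\ep>0$ there are an autonomous Hamiltonian $H$, an open set $U\subset M$ and a neighborhood $\mathcal U$ of $\omega$ in $\mathcal S(M)$ such that
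\begin{itemize}
\item[(i)] $h(H;\omega)\geq\delta$ and $e^\omega(U)\geq\delta$;
\item[(ii)] $\tilde h(H;\omega')\leq\ep$ and $e^{\omega'}(U)\leq\ep$ for every $\omega'\in\mathcal U$ with $\omega'(A)\neq0$.
\end{itemize}
\end{theorem}

Note that $H$ and $U$ are chosen before the perturbation, and that the ratio $\delta/\ep$ is arbitrarily large. No monotonicity or semipositivity is assumed. Example 1.6 in \cite{Zha19} shows that the displacement energy of an open set can fail to be upper semicontinuous. Theorem \ref{main} is about the opposite inequality: rigidity that is present at $\omega$ disappears under the perturbation.

Resonant structures are abundant. Let us say that \emph{Hofer's norm is continuous at $\omega$} if $\omega'\mapsto h(H;\omega')$ is continuous at $\omega$ for every $H$. The next result says that Hofer's norm behaves like Thomae's function.

\begin{theorem}\label{thomae}
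Let $M$ be a closed simply connected manifold with $\dim M\geq 6$ and $b_2(M)\geq3$. Then Hofer's norm is
\begin{itemize}
\item[(i)] discontinuous at every $\omega\in\mathcal S(M)$ with $[\omega]\in H^2(M;\Q)$, hence on a dense subset of $\mathcal S(M)$;
\item[(ii)] continuous at every point of a dense $G_\delta$ subset of $\mathcal S(M)$.
\end{itemize}
\end{theorem}

A monotone structure is resonant as soon as the spherical classes have rank at least two in $H_2(M;\R)$. This gives a negative answer to the question of lower semicontinuity in \cite[Remark 1.11]{Zha19}. Denote by $\rho([M],H;\omega)$ the spectral invariant of the fundamental class, over $\Z/2$.

\begin{cor}\label{spectral}
Let $(M,\omega)$ be a closed monotone symplectic manifold of dimension $2n\geq6$ with minimal Chern number at least $n-2$, whose spherical classes have rank at least two in $H_2(M;\R)$. Then $\omega'\mapsto\rho([M],H;\omega')$ is not lower semicontinuous at $\omega$ for some $H$.
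\end{cor}

The condition on the Chern number only serves to keep the nearby structures semipositive. It is automatic in dimension six.

\subsection{Unbounded jumps}
In the presence of a suitable Lagrangian submanifold, the constant $\delta$ can be replaced by any number, and dimension four is allowed.

\begin{theorem}\label{large}
Let $(M,\omega)$ be a closed symplectic manifold containing a Lagrangian submanifold $\Lambda=S^2\times L$. Here $L$ is a closed connected spin manifold with $H^2(L;\R)=0$, possibly a point. Suppose that $H_*(\Lambda;\Q)\to H_*(M;\Q)$ is injective, and let $A=[S^2\times{\rm pt}]$. Then for all $C,\ep>0$ there are an autonomous $H$ and a neighborhood $\mathcal U$ of $\omega$ such that
\[
\tilde h(H;\omega)\geq C,\qquad \tilde h(H;\omega')\leq\ep\quad\mbox{for all $\omega'\in\mathcal U$ with $\omega'(A)\neq0$.}
\]
If $\pi_1(\Ham(M,\omega))$ is finite, the same holds with $h$ in place of $\tilde h$.
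\end{theorem}

A Lagrangian sphere in a four-manifold has self-intersection $-2$, so it always satisfies the hypothesis. For the antidiagonal in the monotone $S^2\times S^2$ the last sentence applies too, by Gromov \cite{Gro85}.

The proofs use that a Lagrangian two-sphere becomes symplectic under the perturbation. Several consequences of this are known. Seidel \cite{Sei08} showed that the squared Dehn twist becomes isotopic to the identity, and Ritter \cite{Rit10} showed that the symplectic cohomology of $T^*S^2$ vanishes after the deformation. These two results motivated our approach. Also, non-Lagrangian submanifolds can be displaced instantaneously when there is no topological obstruction \cite{LS94,Pol95}. However, this only controls a neighborhood that shrinks with the perturbation, so it says nothing about a fixed Hamiltonian. The new ingredient is an estimate on a \emph{fixed} neighborhood which is \emph{uniform} in the size of the perturbation (Proposition \ref{two-balls}). It is turned into a bound on Hofer's norm by Sikorav's trick \cite{Sik90}. The lower bounds come from the work of Chekanov \cite{Che98} and Polterovich \cite{Pol98}.

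\begin{remark}
Two questions are not settled here. We do not know whether Hofer's norm is continuous at every non-resonant structure, even when $\pi_2(M)=0$. We also do not prove that the jumps are unbounded at every resonant structure.
\end{remark}

\subsection{Outline of the paper}
Section \ref{pre} collects known bounds on Hofer's norm. Section \ref{magnetic} constructs the two balls in the magnetic cotangent bundle, and Section \ref{estimate} derives the uniform upper bound. Theorem \ref{main} and Corollary \ref{spectral} are proved in Section \ref{sec-main}. Theorems \ref{thomae} and \ref{large} are proved in Section \ref{sec-rest}.

\section{Preliminaries}\label{pre}

Our sign convention is $\omega(\cdot,X_H)=dH$. We write $\|\cdot\|$ for Hofer's pseudo-norm on $\widetilde{\Ham}(M,\omega)$ and $d$ for the associated bi-invariant pseudo-metric. Both $h$ and $\tilde h$ satisfy
\begin{equation}\label{lip}
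|h(H;\omega)-h(G;\omega)|\leq\int_0^1\osc(H_t-G_t)\,dt .
\end{equation}
See \cite{Pol01} for these facts.

\subsection{An upper bound}
The following is Sikorav's trick \cite{Sik90}; see also \cite{PS23}.

\begin{lemma}\label{sikorav}
Let $F$ be autonomous. Suppose that $\theta_1,\dots,\theta_N\in\widetilde{\Ham}(M,\omega)$ move $\supp F$ to pairwise disjoint sets. Then
\[
\tilde h(F;\omega)\leq\frac{2\max|F|}{N}+2\sum_{j=1}^N\|\theta_j\| .
\]
\end{lemma}

\begin{proof}
Let $g$ be generated by $F/N$, and let $g_j=\theta_jg\theta_j^{-1}$. By bi-invariance, $d(g,g_j)\leq2\|\theta_j\|$, so $d(g^N,g_1\cdots g_N)\leq2\sum_j\|\theta_j\|$. The product $g_1\cdots g_N$ is generated by $\frac1N\sum_jF\circ\theta_j^{-1}$, whose summands have disjoint supports. Hence its norm is at most $2\max|F|/N$.
\end{proof}

\subsection{Two lower bounds}
Let $\Lambda\subset M$ be a closed connected Lagrangian submanifold and $J$ a compatible almost complex structure. Denote by $\hbar(J,\Lambda)$ the least area of a non-constant $J$-holomorphic sphere in $M$, or of a non-constant $J$-holomorphic disc with boundary on $\Lambda$.

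\begin{theorem}[Chekanov \cite{Che98}]\label{chekanov}
$e^\omega(\Lambda)\geq\hbar(J,\Lambda)$.
\end{theorem}

For Theorem \ref{large} we need another bound. By \cite[Theorem H]{FOOO09}, a closed spin Lagrangian submanifold whose rational homology injects into that of a closed symplectic manifold cannot be displaced by a Hamiltonian diffeomorphism. Polterovich's argument \cite{Pol98} turns this into the following statement.

\begin{lemma}\label{polterovich}
Let $\Lambda\subset M$ be a closed spin Lagrangian submanifold such that $H_*(\Lambda;\Q)\to H_*(M;\Q)$ is injective. If $H$ is autonomous, has mean zero and equals a constant $c>0$ near $\Lambda$, then $\tilde h(H;\omega)\geq c$.
\end{lemma}

\begin{proof}
Suppose that a path of length less than $c$ is homotopic to the flow of $H$ with fixed endpoints. Let $F$ be its Hamiltonian of mean zero. After a reparametrization, $F_t=0$ near $t=0,1$. Since $\int_0^1\max F_t\,dt<c$, there is a smooth $1$-periodic function $m$ with $m(t)>\max F_t$ and $\int_0^1m=c$. Put $H'_t=m(t)H/c$.

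The loop $g_t=(\phi^t_{H'})^{-1}\phi^t_F$ is contractible. Its Hamiltonian $G_t=(F_t-H'_t)\circ\phi^t_{H'}$ has mean zero, and $G_t=F_t-m(t)<0$ on $\Lambda$. Hence the Lagrangian suspension
\[
\{(g_t(x),t,-G_t(g_t(x)))\mid x\in\Lambda,\ t\in S^1\}\subset M\times T^*S^1
\]
is disjoint from $\Lambda\times S^1$. Since the loop is contractible, this suspension is the image of $\Lambda\times S^1$ under a compactly supported Hamiltonian isotopy \cite[Chapter 6]{Pol01}. Transplant this isotopy to $M\times T^2$, where $T^2$ has large area and $S^1\subset T^2$ is non-contractible. This contradicts the theorem quoted above.
\end{proof}

\section{Two balls in the magnetic cotangent bundle}\label{magnetic}

Write
\[
X=T^*S^2=\{(q,p)\in\R^3\times\R^3\mid |q|=1,\ q\cdot p=0\},\qquad X_r=\{|p|\leq r\}.
\]
Let $\sigma$ be the pullback to $X$ of the area form of the unit sphere, and set
\[
\Omega_s=\sum_i dp_i\wedge dq_i-s\sigma,\qquad s\in\R .
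\]
The action of $SO(3)$ on $(X,\Omega_s)$ is Hamiltonian, with moment map $\mu=q\times p+sq$ (compare \cite{Bim20}). Define
\[
x=\mu_3,\qquad y=|\mu|=\sqrt{|p|^2+s^2}.
\]
In $\C^2$ we use the notation
\[
a=\tfrac12|z_1|^2,\qquad b=\tfrac12|z_2|^2,\qquad u=a-b,\qquad B(\tau)=\{a+b\leq\tau\}.
\]

\subsection{A toric chart}
Let $s\neq0$. Then $y$ is smooth and Poisson commutes with $x$. The flow of $x$ is the rotation about the third axis. The flow of $y$ rotates each point at unit speed about its own vector $\mu$. Both flows are $2\pi$-periodic. They generate an effective torus action, since $SO(3)$ acts freely on $\{p\neq0\}$.

The moment map $(x,y)$ of this action is proper, and its image is the polyhedron
\[
\{(x,y)\mid x+y\geq0,\ \ y\geq|s|,\ \ x\leq y\}.
\]
A symplectic toric manifold with proper moment map is determined by its moment polyhedron \cite{Del88,KL15}. Consider the standard chart at the vertex $(-|s|,|s|)$. It is a symplectomorphism
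\begin{equation}\label{chart}
\Phi\colon D=\{z\in\C^2\mid u<b+2|s|\}\longrightarrow\{x<y\}\subset(X,\Omega_s)
\end{equation}
under which $a=x+y$ and $b=y-|s|$. In particular, $u=x+|s|$.

\subsection{Extension of the chart}
The largest ball $B(\tau)$ inside $D$ shrinks to a point as $s\to0$. The next proposition shows that, nevertheless, slightly more than half of $X_r$ lies in a ball whose size is independent of $s$. Moreover, this ball extends to a much larger one.

\begin{prop}\label{two-balls}
Let $0<|s|\leq r$ and $\tau\geq6r$. Put
\[
P_-=X_r\cap\{x\leq|s|/2\},\qquad P_+=X_r\cap\{x\geq-|s|/2\}.
\]
Then there are symplectic embeddings $\iota_\pm\colon B(\tau)\to(X_{10\tau},\Omega_s)$ such that $P_\pm\subset\iota_\pm(B(6r))$.
\end{prop}

\begin{proof}
The rotation by $\pi$ about the first axis preserves $\Omega_s$ and $|p|$, and it changes the sign of $x$. So it suffices to construct $\iota_-$.

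On $\{u>0\}\subset\C^2$ we have $z_1\neq0$. Put $\vartheta=\arg z_1$ and $w=w_1+iw_2=e^{i\vartheta}z_2$. Then $(u,\vartheta,w)$ identifies $\{u>0\}$ with $(0,\infty)\times S^1\times\C$. In these coordinates $b=|w|^2/2$, and the standard symplectic form is
\[
du\wedge d\vartheta+dw_1\wedge dw_2 .
\]
Choose a smooth function $\kappa\colon\R\to[0,1]$ with $\kappa(u)=0$ for $u\leq3|s|/2$ and $\kappa(u)=1$ for $u\geq2|s|$. Let $\ell=2\sqrt{2\tau}$, and define
\[
\Psi(u,\vartheta,w)=\big(u,\ \vartheta-\ell\kappa'(u)w_2,\ w+\ell\kappa(u)\big).
\]
The two terms $\mp\ell\kappa'(u)\,du\wedge dw_2$ in the pullback of the symplectic form cancel, so $\Psi$ is a symplectomorphism of $\{u>0\}$. It is the identity where $u\leq3|s|/2$. Hence it extends by the identity to a symplectomorphism of $\C^2$, which preserves $u$.

We claim that $\Psi(B(\tau))\subset D\cap\{b\leq9\tau\}$. A point of $B(\tau)$ has $u\leq\tau$ and $|z_2|\leq\sqrt{2\tau}$. So its image has $|z_2|\leq3\sqrt{2\tau}$, that is, $b\leq9\tau$. If $u<2|s|$, the image lies in $D$ because $b\geq0$. If $u\geq2|s|$, then $\kappa(u)=1$, and the image satisfies
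\[
b=\tfrac12|w+\ell|^2\geq\tau\geq u .
\]
So again it lies in $D$, and the claim follows.

Define $\iota_-=\Phi\circ\Psi|_{B(\tau)}$. On its image, $|p|\leq y=b+|s|\leq10\tau$.

Finally, on $P_-$ we have $x\leq|s|/2<y\leq2r$. Thus $P_-$ lies in the chart (\ref{chart}), where it satisfies $u\leq3|s|/2$ and $b\leq2r$. Hence $a+b=u+2b\leq6r$ on $\Phi^{-1}(P_-)$, and $\Psi$ is the identity there. Therefore $P_-\subset\iota_-(B(6r))$.
\end{proof}

\begin{remark}
The derivative of $\Psi$ blows up as $s\to0$. This does no harm, because Hofer's norm does not involve derivatives. The bending of the ball in the reduced planes is in the spirit of the extended probes of \cite{ABM14}.
\end{remark}

\section{A uniform estimation of Hofer's norm}\label{estimate}

Let $(Q,\omega_Q)$ be a compact connected symplectic manifold with $H^2(Q;\R)=0$. It may have boundary, and it may be a point. Suppose that $(M,\omega)$ contains
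\[
W=(X_R\times Q,\ \Omega_0\oplus\omega_Q)
\]
as a domain of codimension zero, and let $A=[S^2\times{\rm pt}]$.

Fix a smooth function $K$ with compact support in the interior of $Q$. Fix also a smooth $\chi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. For $r<R/2$, define a function on $M$, supported in $W$, by
\begin{equation}\label{Hr}
H_r(q,p,z)=\chi(|p|/r)\,K(z).
\end{equation}

\begin{prop}\label{collapse}
For every $\ep>0$ there is an $r_0>0$ with the following property. For each $r\in(0,r_0)$ there is a neighborhood $\mathcal U$ of $\omega$ such that $\tilde h(H_r;\omega')\leq\ep$ for all $\omega'\in\mathcal U$ with $\omega'(A)\neq0$.
\end{prop}

\begin{proof}
\emph{Step 1: the constants.}
Choose $N$ with $4\max|K|/N\leq\ep/4$. Use cut-off translations to find numbers $m>6$ and $E>0$, together with Hamiltonians $\Theta_1,\dots,\Theta_N$ compactly supported in the interior of $B(m)$, such that
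\begin{itemize}
\item $\int_0^1\osc\Theta_{j,t}\,dt\leq E$ for every $j$;
\item the time-one maps move $B(6)$ to pairwise disjoint sets.
\end{itemize}
The rescaled Hamiltonians $\Theta^r_j(z)=r\Theta_j(z/\sqrt r)$ are supported in $B(mr)$. They have length at most $Er$, and they move $B(6r)$ to pairwise disjoint sets. Choose $r_0$ such that
\[
10mr_0<R/2\quad\mbox{and}\quad 4NEr_0\leq\ep/4,
\]
and fix $r<r_0$. Choose also $\beta\colon Q\to[0,1]$, compactly supported in the interior of $Q$, with $\beta=1$ near $\supp K$.

\emph{Step 2: the normal form of the perturbation.}
Given $\omega'$, define $s$ by $\int_{S^2\times{\rm pt}}\omega'=\int_{S^2}\Omega_s$. Then $s\to0$ as $\omega'\to\omega$, and $s\neq0$ exactly when $\omega'(A)\neq0$. Since $H^2(W;\R)=H^2(S^2;\R)$, the form $\omega'-\Omega_s\oplus\omega_Q$ is exact on $W$. It tends to zero as $\omega'\to\omega$. By Hodge theory on $W$ with its corners rounded, it has a primitive that tends to zero too.

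Let $W'$ be a relatively compact open subset of the interior of $W$ containing $X_{R/2}\times\supp\beta$. For $\omega'$ close to $\omega$, Moser's trick gives an embedding $f\colon W'\to M$ with
\[
f^*\omega'=\Omega_s\oplus\omega_Q,
\]
and $f$ tends to the inclusion as $\omega'\to\omega$. Let $H'=H_r\circ f^{-1}$, extended by zero. Choose $\mathcal U$ so small that $|s|\leq r$ and $\osc(H'-H_r)\leq\ep/2$. By (\ref{lip}), it remains to prove that $\tilde h(H';\omega')\leq\ep/2$ when $s\neq0$. From now on we identify $W'$ with its image under $f$. All Hamiltonians below have compact support in $W'$.

\emph{Step 3: two commuting pieces.}
Write $1=\lambda_-+\lambda_+$, where $\lambda_\pm\colon\R\to[0,1]$ are smooth and
\[
\supp\lambda_-\subset(-\infty,|s|/2],\qquad\supp\lambda_+\subset[-|s|/2,\infty).
\]
Put $H_\pm=\lambda_\pm(x)\,\chi(|p|/r)\,K(z)$, so that $H'=H_-+H_+$. The functions $x$, $|p|^2=y^2-s^2$ and $K$ Poisson commute for $\Omega_s\oplus\omega_Q$. Hence so do $H_-$ and $H_+$, and
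\begin{equation}\label{split}
\tilde h(H';\omega')\leq\tilde h(H_-;\omega')+\tilde h(H_+;\omega').
\end{equation}

\emph{Step 4: each piece is short.}
Apply Proposition \ref{two-balls} with $\tau=mr$. The balls $\iota_\pm(B(mr))$ lie in the interior of $X_{R/2}$, and
\[
\supp H_\pm\subset\iota_\pm(B(6r))\times\supp K .
\]
Let $\theta_j^\pm$ be generated by $\beta\cdot(\Theta_j^r\circ\iota_\pm^{-1})$. Then $\|\theta_j^\pm\|\leq Er$. Over the open set where $\beta\equiv1$, this flow fixes the $Q$-coordinate and acts on the ball as the flow of $\Theta^r_j$. So for each sign, the sets $\theta_j^\pm(\supp H_\pm)$, $j=1,\dots,N$, are pairwise disjoint. Lemma \ref{sikorav} gives
\[
\tilde h(H_\pm;\omega')\leq\frac{2\max|K|}{N}+2NEr\leq\frac\ep4 .
\]
Together with (\ref{split}), this proves the proposition.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{spectral}}\label{sec-main}

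First we show that every resonance produces the domain $W$ of Section \ref{estimate}.

\begin{lemma}\label{sphere}
Let $\dim M=2n\geq6$, and let $A\in\pi_2(M)$ satisfy $\omega(A)=c_1(A)=0$. Then $(M,\omega)$ contains a domain $(X_R\times Q,\Omega_0\oplus\omega_{\rm std})$, where $Q\subset\C^{n-2}$ is a closed ball centered at the origin and $S^2\times\{0\}$ represents $A$.
\end{lemma}

\begin{proof}
We use Gromov's $h$-principle for subcritical isotropic embeddings \cite[Section 12.4]{EM02}. It says the following. Let $g\colon S\to M$ be an embedding of a closed manifold with $\dim S<n$ and $g^*[\omega]=0$. If $dg$ is homotopic through bundle monomorphisms to an isotropic one, then $g$ is isotopic to an isotropic embedding.

By general position, $A$ is represented by an embedding $g\colon S^2\to M$, and $g^*[\omega]=0$. Complex vector bundles over $S^2$ are classified by rank and Chern number. Thus $c_1(A)=0$ gives
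\[
g^*TM\cong(TS^2\otimes\C)\oplus\C^{n-2},
\]
and hence an isotropic monomorphism $TS^2\to g^*TM$. It is homotopic to $dg$ through monomorphisms, since the space of $2$-frames in $\R^{2n}$ is $(2n-3)$-connected.

So $A$ is represented by an embedded isotropic sphere. Its symplectic normal bundle has Chern number $c_1(A)=0$, so it is trivial. The isotropic neighborhood theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W=X_R\times Q$ be given by Lemma \ref{sphere}, and note that $n-2\geq1$. Choose a small open ball $V$ centered at the origin of $Q$. Choose an autonomous $K$, compactly supported in the interior of $Q$, whose time-one map displaces $\overline V$; a cut-off translation will do.

For small $\delta>0$, let $T_\delta\subset V$ be the product of $n-2$ circles centered at the origin, each enclosing area $\delta$. Then
\[
\Lambda_\delta=S^2\times T_\delta\subset W
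\]
is a closed Lagrangian submanifold of $(M,\omega)$. Fix a compatible almost complex structure $J$ on $M$. We claim that for all small $\delta$,
\begin{equation}\label{hbar}
\hbar(J,\Lambda_\delta)\geq\delta .
\end{equation}

Indeed, non-constant $J$-holomorphic spheres have area at least some $\hbar_0>0$. Next, consider a $J$-holomorphic disc with boundary on $\Lambda_\delta$ that is not contained in $W$. It passes through a point of $\partial W$, and the distance from $\partial W$ to $S^2\times\overline V$ is positive and independent of $\delta$. By the monotonicity lemma, its area is at least some $\hbar_1>0$ independent of $\delta$. Finally, on $W$ the form $\omega$ has the primitive $p\cdot dq+\lambda_{\rm std}$, whose periods on $\Lambda_\delta$ lie in $\delta\Z$. So a non-constant $J$-holomorphic disc contained in $W$ has area at least $\delta$. This proves (\ref{hbar}) for $\delta\leq\min\{\hbar_0,\hbar_1\}$. Fix such a $\delta$.

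Given $\ep>0$, choose $r$ and $\mathcal U$ as in Proposition \ref{collapse}. Let $H=H_r$ be as in (\ref{Hr}), and put
\[
U=\{|p|<r/4\}\times V .
\]
On $\{|p|<r/2\}\times Q$, the $\omega$-flow of $H$ is the identity on the first factor and the flow of $K$ on the second. Hence $\phi^1_{H,\omega}$ displaces $\overline U$. Since $\Lambda_\delta\subset U$, Theorem \ref{chekanov} and (\ref{hbar}) give
\[
h(H;\omega)\geq e^\omega(U)\geq e^\omega(\Lambda_\delta)\geq\delta .
\]
This is (i).

The map $\phi^1_{H,\omega'}$ depends continuously on $\omega'$, and $\overline U$ is compact. So after shrinking $\mathcal U$, this map displaces $\overline U$ for every $\omega'\in\mathcal U$. If moreover $\omega'(A)\neq0$, then Proposition \ref{collapse} gives
\[
e^{\omega'}(U)\leq h(H;\omega')\leq\tilde h(H;\omega')\leq\ep .
\]
This is (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{spectral}]
By the rank assumption, $c_1$ vanishes on a spherical class $A$ that is non-zero in $H_2(M;\R)$. By monotonicity, $A$ is a resonance. Take $H$ from the preceding proof with $\ep=\delta/2$, and consider the spectral norm
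\[
\gamma(H;\omega')=\rho([M],H;\omega')+\rho([M],-H;\omega').
\]
Kislev and Shelukhin \cite{KS21} proved that on a closed monotone manifold, a Hamiltonian that displaces a closed connected Lagrangian submanifold $\Lambda$ has spectral norm at least $\hbar(J,\Lambda)$. So $\gamma(H;\omega)\geq\delta$ by (\ref{hbar}).

On the other hand, $\gamma(H;\omega')\leq\tilde h(H;\omega')\leq\delta/2$ for $\omega'$ close to $\omega$ with $\omega'(A)\neq0$. Hence lower semicontinuity fails for $H$ or for $-H$.
\end{proof}

\section{Proofs of Theorem \ref{thomae} and Theorem \ref{large}}\label{sec-rest}

\subsection{Generic continuity}

\begin{lemma}\label{usc}
If $H^1(M;\R)=0$, then $\omega\mapsto h(H;\omega)$ is upper semicontinuous on $\mathcal S(M)$ for every $H$.
\end{lemma}

\begin{proof}
Let $\omega_k\to\omega$, and let $F$ satisfy $\phi^1_{F,\omega}=\phi^1_{H,\omega}$. The maps
\[
\psi_k=(\phi^1_{F,\omega_k})^{-1}\phi^1_{H,\omega_k}\in\Ham(M,\omega_k)
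\]
converge to the identity in $C^\infty$. We will show that their Hofer norms with respect to $\omega_k$ tend to zero. This gives $\limsup_k h(H;\omega_k)\leq\int_0^1\osc F_t\,dt$, and the lemma follows by taking the infimum over $F$.

Join the identity to $\psi_k$ by the isotopy $f_{k,t}$ that moves points along short geodesics of a fixed metric. The forms $\eta_{k,t}=f_{k,t}^*\omega_k-\omega_k$ are exact and vanish for $t=0,1$. They tend to zero with all derivatives, including those in $t$. Their Hodge primitives have the last two properties as well.

For each $t$, apply Moser's trick with this primitive to the segment from $\omega_k$ to $\omega_k+\eta_{k,t}$. We get diffeomorphisms $g_{k,t}$ such that
\[
(f_{k,t}\,g_{k,t})^*\omega_k=\omega_k,\qquad g_{k,0}=g_{k,1}={\rm id},
\]
and $t\mapsto g_{k,t}$ converges smoothly to the constant path. Thus $f_{k,t}\,g_{k,t}$ is an $\omega_k$-symplectic isotopy from the identity to $\psi_k$ whose velocity tends to zero. It is Hamiltonian because $H^1(M;\R)=0$. The differentials of its Hamiltonians tend to zero uniformly, and so do their oscillations.
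\end{proof}

\begin{proof}[Proof of Theorem \ref{thomae}]
(i) If $[\omega]$ is rational, then $[\omega]$ and $c_1$ are two rational linear functionals on $H_2(M;\Q)$. Since $b_2\geq3$, they have a common non-zero integral zero. By the Hurewicz theorem it is spherical, so it is a resonance. Now apply Theorem \ref{main} with $\ep<\delta$.

(ii) The space $\mathcal S(M)$ is open in the Fr\'echet space of closed two-forms, so it is a Baire space. An upper semicontinuous real function on it is continuous at every point of a dense $G_\delta$ subset. Apply this, using Lemma \ref{usc}, to $h(H_j;\cdot)$ for a countable $C^0$-dense set of Hamiltonians $H_j$, and intersect the resulting sets. The estimate (\ref{lip}) is uniform in $\omega$. Hence $h(H;\cdot)$ is continuous at every point of the intersection, for every $H$.
\end{proof}

\subsection{Unbounded jumps}

\begin{proof}[Proof of Theorem \ref{large}]
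By the Lagrangian neighborhood theorem, $\Lambda$ has a neighborhood $X_R\times Q$, where $Q$ is a small disc cotangent bundle of $L$. Note that $H^2(Q;\R)=0$. Choose $K\colon Q\to[0,2C]$, compactly supported in the interior of $Q$ and equal to $2C$ near $L$. If $L$ is a point, $K$ is just the constant $2C$.

The function $H_r$ of (\ref{Hr}) equals $2C$ near $\Lambda$, and its mean value tends to zero as $r\to0$. Take $r$ so small that this mean value is at most $C$ and that Proposition \ref{collapse} applies. Lemma \ref{polterovich}, applied to $H_r$ minus its mean value, gives $\tilde h(H_r;\omega)\geq C$. Proposition \ref{collapse} gives $\tilde h(H_r;\omega')\leq\ep$ for all $\omega'\in\mathcal U$ with $\omega'(A)\neq0$.

If $\pi_1(\Ham(M,\omega))$ is finite, let $C_0$ be the largest pseudo-norm of its elements. Then $h(\cdot\,;\omega)\geq\tilde h(\cdot\,;\omega)-C_0$. So it suffices to apply the first part with $C+C_0$ in place of $C$.
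\end{proof}

\begin{thebibliography}{FOOO09}

\bibitem[ABM14]{ABM14} M. Abreu, M. S. Borman and D. McDuff, \emph{Displacing Lagrangian toric fibers by extended probes}, Algebr. Geom. Topol. 14 (2014), 687--752.

\bibitem[Bim20]{Bim20} J. Bimmermann, \emph{On the Hofer--Zehnder capacity for twisted tangent bundles over closed surfaces}, arXiv:2011.09828.

\bibitem[Che98]{Che98} Yu. V. Chekanov, \emph{Lagrangian intersections, symplectic energy, and areas of holomorphic curves}, Duke Math. J. 95 (1998), 213--226.

\bibitem[Del88]{Del88} T. Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France 116 (1988), 315--339.

\bibitem[EM02]{EM02} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem[FOOO09]{FOOO09} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. 46, 2009.

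\bibitem[Gro85]{Gro85} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem[Hof90]{Hof90} H. Hofer, \emph{On the topological properties of symplectic maps}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 25--38.

\bibitem[KL15]{KL15} Y. Karshon and E. Lerman, \emph{Non-compact symplectic toric manifolds}, SIGMA 11 (2015), 055.

\bibitem[KS21]{KS21} A. Kislev and E. Shelukhin, \emph{Bounds on spectral norms and barcodes}, Geom. Topol. 25 (2021), 3257--3350.

\bibitem[LM95]{LM95} F. Lalonde and D. McDuff, \emph{The geometry of symplectic energy}, Ann. of Math. 141 (1995), 349--371.

\bibitem[LS94]{LS94} F. Laudenbach and J.-C. Sikorav, \emph{Hamiltonian disjunction and limits of Lagrangian submanifolds}, Internat. Math. Res. Notices (1994), no. 4, 161--168.

\bibitem[Pol95]{Pol95} L. Polterovich, \emph{An obstacle to non-Lagrangian intersections}, The Floer memorial volume, Progr. Math. 133, Birkh\"auser, 1995, 575--586.

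\bibitem[Pol98]{Pol98} L. Polterovich, \emph{Hofer's diameter and Lagrangian intersections}, Internat. Math. Res. Notices (1998), no. 4, 217--223.

\bibitem[Pol01]{Pol01} L. Polterovich, \emph{The geometry of the group of symplectic diffeomorphisms}, Birkh\"auser, 2001.

\bibitem[PS23]{PS23} L. Polterovich and E. Shelukhin, \emph{Lagrangian configurations and Hamiltonian maps}, Compos. Math. 159 (2023), 2483--2520.

\bibitem[Rit10]{Rit10} A. F. Ritter, \emph{Deformations of symplectic cohomology and exact Lagrangians in ALE spaces}, Geom. Funct. Anal. 20 (2010), 779--816.

\bibitem[Sei08]{Sei08} P. Seidel, \emph{Lectures on four-dimensional Dehn twists}, Symplectic 4-manifolds and algebraic surfaces, Lecture Notes in Math. 1938, Springer, 2008, 231--267.

\bibitem[Sik90]{Sik90} J.-C. Sikorav, \emph{Syst\`emes hamiltoniens et topologie symplectique}, ETS Editrice, Pisa, 1990.

\bibitem[Sun26]{Sun26} Y. Sun, \emph{Symplectic cohomology with support and aspherical perturbations}, arXiv:2607.24626.

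\bibitem[Zha19]{Zha19} J. Zhang, \emph{Symplectic structure perturbations and continuity of symplectic invariants}, Algebr. Geom. Topol. 19 (2019), 3261--3314; arXiv:1610.00516.

\end{thebibliography}

\end{document}
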